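\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\partial_{\bar z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[A short proof of compactness of HSL surfaces]{A Short Proof of the Compactness of Hamiltonian Stationary Lagrangian Surfaces in K\"ahler Surfaces}
\author{Claude}
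\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bubble tree convergence theorem of Chen and Ma for closed Hamiltonian stationary Lagrangian surfaces of bounded area and Willmore energy in a K\"ahler surface. A covering argument selects a bounded number of marked points, in whose complement a scale invariant gradient estimate holds. One application of Deligne--Mumford compactness then produces the whole bubble tree.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the limiting behavior of closed Hamiltonian stationary Lagrangian surfaces in a K\"ahler surface.

A Lagrangian immersion is Hamiltonian stationary, or HSL, when its volume is stationary under Hamiltonian deformations \cite{Oh}. Minimal Lagrangians have this property, as do products of round circles in $\C^2$ and the other tori described in \cite{HR}. HSL surfaces also arise when area is minimized among Lagrangian maps \cite{SW}. In any dimension, HSL submanifolds of bounded volume and total extrinsic curvature subconverge away from a finite set. This is due to Chen and Warren \cite{CW} in $\C^n$ and to Chen and Ma \cite{CM2} in compact symplectic manifolds. For surfaces, Chen and Ma also described the limit at the exceptional points. We reprove their result \cite[Theorem 1.1]{CM}; the terminology is recalled in Section \ref{background}.

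\begin{thm}[Chen--Ma]\label{main}
Let $K$ be a compact subset of a complete K\"ahler surface $(M,\omega,J,\bar g)$, and let $\Sigma$ be a closed connected orientable surface with metrics $h_n$. Let $F_n:(\Sigma,h_n)\to M$ be smooth branched conformal HSL immersions with images in $K$ and with
\[
\sup_n\big(\Area(F_n)+\mathcal W(F_n)\big)<\infty .
\]
Then a subsequence either converges uniformly to a point, or converges in the sense of bubble tree to a continuous map $F_\infty:\Sigma_\infty\to M$ on a stratified surface. In the second case $F_\infty$ is a smooth branched conformal HSL immersion on every component, and
\begin{equation}\label{area}
\lim_{n\to\infty}\Area(F_n)=\Area(F_\infty).
\end{equation}
Moreover, the push-forward $\mu_L$ of the area measure of $F_\infty$ is the weight of an integral varifold on $L=F_\infty(\Sigma_\infty)$, whose generalized mean curvature $\vec H_\infty$ lies in $L^2(\mu_L)$ and satisfies
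\begin{equation}\label{weak}
\int\bar g(\vec H_\infty,J\overline\nabla f)\,d\mu_L=0\qquad\text{for all }f\in C_c^\infty(M).
\end{equation}
\end{thm}

Only the conformal class of $h_n$ matters, so we do not normalize its curvature.

The proof in \cite{CM} rests on the theory of Chen and Li \cite{CLi} for branched conformal immersions of bounded Willmore energy. It takes from there the small energy estimate, the extension across punctures, the neck analysis and the bubble tree. The tree is then rebuilt level by level, at concentration points and in collars, to obtain smooth convergence. The varifold statement uses \cite{KLi,CLi2}. The recent free boundary theorem of Gao, Wang and Zhu \cite{GWZ} is likewise deduced from a bubble tree theorem for general branched conformal immersions.

Our proof uses none of these results and has no induction on bubbles. It consists of three observations.
\begin{enumerate}
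\item The derivative of an HSL surface and its mean curvature form combine into one vector valued $(1,0)$-form $w\,dz$. The $L^2$ norm of this form is controlled by the area and the Willmore energy, and $|\dbar w|\le c_0|w|^2$.
\item One can remove a bounded number of points from $\Sigma$ so that \emph{every} conformal disk in the complement has small energy near its center (Lemma \ref{marking}). Hence $|w|\dist(\cdot,\partial\Omega)$ is small in every coordinate domain $\Omega$ that avoids these points.
\item On an annulus where $|z||w|$ is small, the area decays away from the boundary (Proposition \ref{annulus}). This one estimate treats smooth points, marked points and nodes.
\end{enumerate}
The bubble tree is then the Deligne--Mumford limit of the marked surfaces, with its constant components collapsed. All genera are treated together.

Several ingredients are borrowed. The elliptic system behind (1) is the one used in \cite{CM}, and comes from Dazord \cite{D}; see also \cite{SW}. Puncturing the domain to obtain a gradient bound is Gromov's idea for holomorphic curves \cite{G,H}. Marked points are added one bubble at a time in \cite{FO,BEHWZ}, and by Park \cite{Park}, who studies harmonic maps in the same nodal families that we use. A quantitative version for holomorphic curves is in \cite{Sw}. Lemma \ref{small} uses the point selection argument of Heinz and Schoen \cite{Sch}, and the differential inequality in (3) is familiar for harmonic maps \cite{P,Z}. What we add is the choice of all marked points at once, by a Vitali selection and Koebe's theorems, and the reduction of Theorem \ref{main} to it.

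Section \ref{background} fixes the definitions and states the classical results that we quote. Section \ref{estimates} contains the local estimates, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{onebranch}, which is not needed for the proof, settles a detail in the definition of a stratified surface.

\section{Background}\label{background}

Write $\D(r)=\{z\in\C:|z|<r\}$ and $\D=\D(1)$. Constants depend only on $M$ and $K$ unless we indicate otherwise.

\subsection{Lagrangian immersions}
Our convention is $\omega=\bar g(J\cdot,\cdot)$. A smooth map $F$ from a Riemann surface to $M$ is \emph{weakly conformal} if $F^*\bar g=\lambda|dz|^2$ in each holomorphic coordinate $z=x+iy$. It is a \emph{branched conformal immersion} if, in addition, $dF$ vanishes at only finitely many points, the branch points. Suppose also that $F^*\omega=0$. Away from the branch points, let $\vec H$ be the trace of the second fundamental form and let $\alpha=\omega(\vec H,dF(\cdot))$ be the mean curvature form. The vector $J\vec H$ is tangent to $F$, so
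\begin{equation}\label{JH}
J\vec H=dF(\alpha^\sharp),\qquad
\mathcal W(F):=\frac14\int|\vec H|^2d\mu=\frac14\int\alpha\wedge*\alpha .
\end{equation}
We call $F$ \emph{HSL} if $d{*\alpha}=0$ away from the branch points. Every Lagrangian immersion in a K\"ahler manifold satisfies $d\alpha=F^*\Rc$, where $\Rc$ is the Ricci form with the appropriate sign convention \cite{D}.

By Nash's theorem we may regard a neighborhood of $K$ as a Riemannian submanifold of $\R^N$, with second fundamental form $A$. Write $\alpha=\alpha_1dx+\alpha_2dy$. The tension field of $F$ is $\lambda\vec H$, so away from its branch points an HSL immersion satisfies
\begin{equation}\label{system}
\begin{gathered}
\Delta F=A(F_x,F_x)+A(F_y,F_y)-J(\alpha_1F_x+\alpha_2F_y),\\
d\alpha=F^*\Rc,\qquad d{*\alpha}=0 .
\end{gathered}
\end{equation}

\begin{dfn}
An \emph{HSL pair} $(F,\alpha)$ on a Riemann surface consists of a smooth weakly conformal map $F$ into $K$ with $F^*\omega=0$, and a smooth real $1$-form $\alpha$, such that \eqref{system} holds.
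\end{dfn}

This notion is conformally invariant and is preserved by smooth limits. It allows $F$ to be constant. Given an HSL pair, put
\[
v=F_x-iF_y,\qquad a=\alpha_1-i\alpha_2,\qquad w=(v,a)\in\C^{N+1}.
\]
The form $w\,dz=(2\partial F,\alpha+i{*\alpha})$ does not depend on the coordinate. Neither does the \emph{energy measure}
\[
|w|^2dx\,dy=2\,d\mu+\alpha\wedge*\alpha .
\]
Since $2\dbar v=\Delta F$ and $2\dbar a=-i\Rc(F_x,F_y)$, the system \eqref{system} takes the form
\begin{equation}\label{CR}
\dbar w=Q(F,w),\qquad |Q(F,w)|\le c_0|v||w| .
\end{equation}
Here $Q$ is smooth in $F$ and is a real quadratic polynomial in $w$, and $c_0>0$ depends only on $M$ and $K$.

\begin{lem}\label{branched}
If $(F,\alpha)$ is an HSL pair on a closed connected Riemann surface and $F$ is not constant, then $F$ is a branched conformal HSL immersion with mean curvature form $\alpha$.
\end{lem}

\begin{proof}
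By \eqref{CR}, $|\dbar v|\le C|v|$ locally, with $C$ depending on the pair. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, a smooth $\C^N$-valued function on a disk with this property either vanishes identically or has isolated zeros. Thus $dF$ has finitely many zeros. Elsewhere the first equation of \eqref{system} says that $J\vec H=dF(\alpha^\sharp)$.
\end{proof}

\subsection{Riemann surfaces}
Besides uniformization, we use two classical results. The first is Koebe's one-quarter theorem together with the growth theorem \cite[Chapter 2]{Du}: if $f:\D\to\C$ is holomorphic and injective, $f(0)=0$ and $b=|f'(0)|$, then
\begin{equation}\label{koebe}
f(\D)\supset\D(b/4),\qquad |f(z)|\le\frac{b|z|}{(1-|z|)^2}.
\end{equation}
The second is the compactness of the moduli space of stable marked curves \cite{DM}, combined with the existence of universal unfoldings; see \cite[Theorems A and C, and Sections 4 and 14]{RS}. It concerns the domains only.

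\begin{thm}[Deligne--Mumford]\label{DM}
Consider a sequence of closed connected Riemann surfaces of a fixed genus, each with $s\ge3$ distinct marked points. After passing to a subsequence, there are a proper holomorphic map $\pi:\mathcal X\to B$ from a complex manifold onto a ball $B\subset\C^k$, disjoint holomorphic sections $\sigma_1,\dots,\sigma_s$, and points $b_n\to0$, with the following properties. The $n$-th surface is biholomorphic to $X_n=\pi^{-1}(b_n)$, with marked points $\sigma_i(b_n)$. The fiber $X=\pi^{-1}(0)$ is a connected nodal curve. Each point of $X$ is the center of a holomorphic chart of one of the following types, in which $B'\subset B$ is a neighborhood of $0$ and $\pi$ is the projection to $B'$.
\begin{enumerate}
\item[(i)] At a smooth point: $\D(2)\times B'$, meeting the sections at most in $\{0\}\times B'$.
\item[(ii)] At a node: $\{(z,z',b)\in\D(2)^2\times B':zz'=\tau(b)\}$, meeting no section, where $\tau$ is holomorphic and $\tau(0)=0$.
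\end{enumerate}
\end{thm}

\subsection{Bubble tree convergence}
The next two definitions follow \cite[Section 2.3]{CM}.

\begin{dfn}\label{stratified}
A \emph{stratified surface} is a compact connected metric space $\Sigma_\infty$ with a finite subset $P$, as follows. The complement of $P$ is a possibly disconnected Riemann surface, and the distance comes from a smooth conformal metric on it. A small punctured neighborhood of $p\in P$ consists of $m(p)$ punctured disks, $1\le m(p)<\infty$, and the metric extends smoothly over each puncture. The \emph{components} of $\Sigma_\infty$ are the closed connected Riemann surfaces obtained by filling in the punctures.
\end{dfn}

\begin{dfn}\label{bubble}
Maps $F_n:\Sigma\to M$ converge to $F_\infty:\Sigma_\infty\to M$ \emph{in the sense of bubble tree} if there are open sets $U_n\subset\Sigma$, $V_n\subset\Sigma_\infty$ and diffeomorphisms $\varphi_n:U_n\to V_n$ such that:
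\begin{enumerate}
\item $\bigcup_nV_n=\Sigma_\infty\setminus P$, and $\Sigma_\infty\setminus V_n$ is a finite union of disks;
\item $\Sigma\setminus U_n$ is a smooth surface with boundary, and $F_n(\Sigma\setminus U_n)\to F_\infty(P)$ in the Hausdorff distance;
\item $F_n\circ\varphi_n^{-1}\to F_\infty$ smoothly on compact subsets of $\Sigma_\infty\setminus P$.
\end{enumerate}
\end{dfn}

\begin{rem}
In \cite{CM} the disks in (1) may have holes; we do not need this freedom. Also, the definition printed there asks that $m(p)>1$. But collapsing a constant component, as is done in \cite{CM} and here, can create a point with $m(p)=1$, and Theorem \ref{main} is false if such points are forbidden (Example \ref{example}). Proposition \ref{disk} shows that they are needed only where a piece of positive genus collapses.
\end{rem}

\section{Small Energy, Annuli and Removable Singularities}\label{estimates}

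\begin{lem}\label{small}
Let $0<\varepsilon<1/(32c_0)$. If an HSL pair near $\overline{\D(R)}$ satisfies $\|w\|_{L^2(\D(R))}\le\varepsilon$, then $R|w(0)|\le4\varepsilon$.
\end{lem}

\begin{proof}
We may assume $w(0)\ne0$. Let $z_0$ maximize $(R-|z|)|w(z)|$ on $\overline{\D(R)}$, and put $m=|w(z_0)|$ and $\rho=(R-|z_0|)/2$. On the disk $|z-z_0|\le\rho$ we have $|w|\le2m$, hence $|\dbar w|\le4c_0m^2$. Apply the Cauchy--Pompeiu formula on the circles $|z-z_0|=s$ and average over $s<r$. For $0<r\le\rho$ this gives
\[
m\le\frac1{\pi r^2}\int_{|z-z_0|<r}|w|\,dx\,dy+2r\sup_{|z-z_0|<r}|\dbar w|\le\frac\varepsilon r+8c_0rm^2 .
\]
If $\rho m\ge2\varepsilon$, we could take $r=2\varepsilon/m$ and obtain $2\varepsilon\le\varepsilon+32c_0\varepsilon^2$, which is false. Therefore $R|w(0)|\le2\rho m<4\varepsilon$.
\end{proof}

\begin{lem}\label{bootstrap}
An HSL pair on $\D\setminus\{0\}$ with $\|w\|_{L^2}+\|v\|_{L^{5/2}}\le\Lambda$ extends to an HSL pair on $\D$. For every $k$, its $C^k$ norm on $\D(1/2)$ is at most $C(k,\Lambda)$.
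\end{lem}

\begin{proof}
Take cutoff functions $\eta_s$ that vanish on $\D(s)$, equal $1$ outside $\D(2s)$, and have $\|\nabla\eta_s\|_{L^2}\le C$. As $s\to0$,
\[
\int(|F|+|w|)|\nabla\eta_s|\le C\big\||F|+|w|\big\|_{L^2(\D(2s))}\to0 .
\]
So $v=2\partial_zF$ and \eqref{CR} hold on $\D$ in the sense of distributions.

We now use repeatedly, on shrinking disks, the interior Calder\'on--Zygmund estimate: for $1<p<\infty$, bounds for $w$ in $L^1$ and for $\dbar w$ in $W^{k,p}$ give an interior bound for $w$ in $W^{k+1,p}$. By H\"older's inequality $|v||w|\in L^{10/9}$, so $w\in W^{1,10/9}\subset L^{5/2}$. From $|\dbar w|\le c_0|w|^2$ we then get successively
\[
w\in W^{1,5/4}\subset L^{10/3},\qquad w\in W^{1,5/3}\subset L^{10},\qquad w\in W^{1,5}.
\]
Finally, if $w\in W^{k,5}$ with $k\ge1$, then $F\in W^{k+1,5}$. Since $W^{k,5}$ is an algebra, $Q(F,w)\in W^{k,5}$, and so $w\in W^{k+1,5}$. Every step gives a bound in terms of $\Lambda$.
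\end{proof}

Near a branch point of a smooth map, $v$ is bounded. Hence:

\begin{cor}\label{pair}
The mean curvature form of a smooth branched conformal HSL immersion into $K$ of finite Willmore energy extends across the branch points, and together they form an HSL pair.
\end{cor}

For the rest of the paper we fix $\delta=1/(6c_0)$.

\begin{prop}\label{annulus}
Let $0\le\tau<1$, and let $(F,\alpha)$ be an HSL pair on $\{\tau<|z|<1\}$ with $|z||w|\le\delta$.
\begin{enumerate}
\item[(a)] If $\tau>0$ and $\sqrt\tau<r<1$, then on $Z=\{\tau/r\le|z|\le r\}$ we have
\[
\Area(F|_Z)\le Cr,\qquad\diam F(Z)\le C\sqrt r .
\]
\item[(b)] If $\tau=0$ and the energy is at most $\Lambda$, then the pair extends to $\D$, and its $C^k$ norm on $\D(1/2)$ is at most $C(k,\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $z=e^{-(t+i\theta)}$, where $0<t<T=-\log\tau\le\infty$. In the coordinate $t+i\theta$ the hypothesis reads $|w|\le\delta$, so \eqref{CR} gives $|\Delta F|\le\frac13|\nabla F|$. Let $\|\cdot\|$ be the $L^2$ norm on the circle $\{t\}\times\mathbb S^1$. By conformality,
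\[
\Theta(t):=\|F_\theta\|^2=\|F_t\|^2=\tfrac12\|\nabla F\|^2\le\pi\delta^2 .
\]
Thus $\|\Delta F\|\le\frac12\|F_\theta\|$. Also $\|F_\theta\|\le\|F_{\theta\theta}\|$, because $F_\theta$ has mean zero. Integrating by parts in $\theta$,
\begin{align*}
\Theta''&=2\|F_{t\theta}\|^2-2\int_0^{2\pi}F_{\theta\theta}\cdot(\Delta F-F_{\theta\theta})\,d\theta\\
&\ge2\|F_{\theta\theta}\|\big(\|F_{\theta\theta}\|-\|\Delta F\|\big)\ge\|F_{\theta\theta}\|^2\ge\Theta .
\end{align*}
By the maximum principle, $\Theta(t)\le\pi\delta^2(e^{t_1-t}+e^{t-t_2})$ on any $[t_1,t_2]\subset(0,T)$. Letting $t_1\to0$ and $t_2\to T$, we obtain
\begin{equation}\label{decay}
\Theta\le\pi\delta^2\big(|z|+\tau/|z|\big).
\end{equation}

(a) Integrating \eqref{decay} over the $t$-interval of $Z$ gives $\Area(F|_Z)=\int\Theta\,dt\le Cr$ and $\int\sqrt\Theta\,dt\le C\sqrt r$. Since $\|F_t\|=\sqrt\Theta$, the second bound shows that some segment $\theta=\text{const}$ crossing $Z$ has image of length at most $C\sqrt r$. Each circle $t=\text{const}$ in $Z$ meets this segment, and its image has length at most $\sqrt{2\pi\Theta}\le C\sqrt r$.

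(b) Now $\Theta\le\pi\delta^2e^{-t}$. With $v$ taken in the coordinate $z$,
\[
\int_\D|v|^{5/2}dx\,dy=\int_0^\infty e^{t/2}\int_0^{2\pi}\big(|z||v|\big)^{5/2}d\theta\,dt
\le2\delta^{1/2}\int_0^\infty e^{t/2}\,\Theta\,dt\le C ,
\]
and Lemma \ref{bootstrap} applies.
\end{proof}

\section{Marked Points and the Bubble Tree: Proof of Theorem \ref{main}}\label{proof}

The following lemma replaces the search for bubbles. Its constants do not depend on the conformal structure.

\begin{lem}\label{marking}
Let $\nu$ be a nonnegative measure with smooth density on a closed connected Riemann surface $\Sigma$, and let $\eta>0$. There is a set $S\subset\Sigma$ with $3\le\#S\le3+\nu(\Sigma)/\eta$ such that
\[
\nu\big(\phi(\D(1/16))\big)\le\eta
\]
for every injective holomorphic map $\phi:\D\to\Sigma\setminus S$.
\end{lem}

\begin{proof}
Remove any three points from $\Sigma$, and give the rest, $\Sigma'$, its complete hyperbolic metric. Call an open metric ball $B(x,r)\subset\Sigma'$ \emph{heavy} if its measure exceeds $\eta$. The hyperbolic area form blows up at the punctures, so $\nu$ is at most a multiple of it. Hence the radii of heavy balls have a positive lower bound.

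Choose balls $B_i=B(x_i,r_i)$ one after another: among the heavy balls disjoint from $B_1,\dots,B_{i-1}$, take one whose radius is at most twice the infimum. The process stops after at most $\nu(\Sigma)/\eta$ choices. Let $S$ consist of the centers $x_i$ and the three punctures. Any heavy ball $B(x,r)$ meets some $B_i$. For the first such $i$ we have $r_i\le2r$, and so
\begin{equation}\label{vitali}
B(x,r)\text{ is heavy}\quad\Longrightarrow\quad B(x,3r)\cap S\ne\emptyset .
\end{equation}

Given $\phi$, put $x=\phi(0)$, and lift $\phi$ to $f:\D\to\D$ through a universal covering $\D\to\Sigma'$, with $f(0)=0$. The lift is injective, and $b=|f'(0)|\le1$. By \eqref{koebe},
\[
f(\D(1/16))\subset\D(b/12),\qquad\D(b/4)\subset f(\D).
\]
Let $r=2\artanh(b/12)$ be the hyperbolic radius of $\D(b/12)$. By convexity, $3r\le2\artanh(b/4)$. Projecting to $\Sigma'$, we find
\[
\phi(\D(1/16))\subset B(x,r),\qquad B(x,3r)\subset\phi(\D).
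\]
Since $\phi(\D)$ misses $S$, \eqref{vitali} shows that $B(x,r)$ is not heavy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Orient $\Sigma$, so that each $h_n$ defines a complex structure. By Corollary \ref{pair}, $F_n$ and its mean curvature form $\alpha_n$ are an HSL pair on $(\Sigma,h_n)$. Its energy $2\Area(F_n)+4\mathcal W(F_n)$ is bounded by a constant $\Lambda$. We pass to subsequences without changing notation.

\medskip
\noindent{\bf Step 1} - {\it The marked points}.
Put $\varepsilon=\delta/128$. Apply Lemma \ref{marking} to the energy measure of $(F_n,\alpha_n)$, with $\eta=\varepsilon^2$. The resulting sets $S_n$ have bounded cardinality, which we may assume to be constant. Let $z$ be a holomorphic coordinate that identifies an open subset of $\Sigma\setminus S_n$ with a bounded domain $\Omega\subset\C$. About each point of $\Omega$, the disk of radius $\frac1{16}\dist(z,\partial\Omega)$ has energy at most $\varepsilon^2$. By Lemma \ref{small},
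\begin{equation}\label{gradient}
|w_n(z)|\dist(z,\partial\Omega)\le64\varepsilon=\delta/2\qquad\text{for all }z\in\Omega .
\end{equation}

Apply Theorem \ref{DM} to $(\Sigma,h_n,S_n)$, and identify $(\Sigma,h_n)$ with $X_n$. We take the charts at the different nodes to be disjoint. In a chart of type (i), use \eqref{gradient} with $\Omega=\D(2)\setminus\{0\}$, and set $\tau_n=0$. In a chart of type (ii), set $\tau_n=|\tau(b_n)|$, which is positive and tends to $0$, and use $\Omega=\{\tau_n/2<|z|<2\}$. In both cases we obtain, for large $n$,
\begin{equation}\label{key}
|z||w_n(z)|\le\delta\qquad\text{for }\tau_n<|z|<1 .
\end{equation}
At a node the same holds in the coordinate $z'$.

\medskip
\noindent{\bf Step 2} - {\it The limit on each component}.
Let $X^\circ$ be $X$ with its nodes removed; it includes the marked points. By \eqref{key} and Proposition \ref{annulus}(b), in every chart of type (i) the pairs $(F_n,\alpha_n)$ are bounded in $C^k(\D(1/2))$ for all $k$. Countably many of these smaller disks cover $X^\circ$, and a diagonal subsequence converges smoothly on each of them. The changes of chart depend smoothly on $b$. Therefore the limits define an HSL pair $(F_\infty,\alpha_\infty)$ on $X^\circ$, of energy at most $\Lambda$, and the convergence is smooth in every local trivialization of $\pi$ along $X^\circ$.

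On each of the two branches at a node, \eqref{key} passes to the limit. By Proposition \ref{annulus}(b) again, the limit pair extends smoothly to the normalization of $X$. By Lemma \ref{branched}, on each component of the normalization, $F_\infty$ is either constant or a branched conformal HSL immersion with mean curvature form $\alpha_\infty$.

\medskip
\noindent{\bf Step 3} - {\it The necks}.
Fix $0<r<1$. Let $Z_n(r)\subset X_n$ and $Z(r)\subset X$ be the unions, over all nodes, of the sets $\{|z|\le r,\ |z'|\le r\}$. We call the components of $Z_n(r)$ necks. Each is an annulus $\{\tau_n/r\le|z|\le r\}$, so \eqref{key} and Proposition \ref{annulus}(a) give, for large $n$,
\begin{equation}\label{neck}
\Area(F_n|_{\text{neck}})\le Cr,\qquad\diam F_n(\text{neck})\le C\sqrt r .
\end{equation}

Let $X(r)$ be the closure of $X\setminus Z(r)$. Remove the sets $\{|z|<r,\ |z'|<r\}$ from $\mathcal X$. Over a small neighborhood of $0\in B$, the map $\pi$ is a proper submersion on what remains, and also on its boundary. By Ehresmann's theorem it is smoothly trivial there. So for large $n$ there are diffeomorphisms
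\[
\psi_{n,r}:X(r)\to\overline{X_n\setminus Z_n(r)}
\]
that converge smoothly to the inclusion $X(r)\subset\mathcal X$. By Step 2, $F_n\circ\psi_{n,r}\to F_\infty$ smoothly on $X(r)$.

Now let $n\to\infty$ and then $r\to0$ in \eqref{neck}. The area bound gives $\Area(F_n)\to\Area(F_\infty)$. The diameter bound, applied to the two boundary circles of a neck, shows that $F_\infty$ has the same value on both branches of each node. Hence $F_\infty$ is continuous on $X$.

Finally, choose $r_n\to0$ so slowly that \eqref{neck} holds with $r=r_n$, that $\psi_n:=\psi_{n,r_n}$ and $F_n\circ\psi_n$ still converge smoothly on compact subsets of $X^\circ$, and that
\begin{equation}\label{uniform}
\sup_{X(r_n)}|F_n\circ\psi_n-F_\infty|\to0 .
\end{equation}
If $F_\infty$ is constant, \eqref{neck} and \eqref{uniform} show that $F_n$ converges uniformly to a point. From now on we assume that it is not.

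\medskip
\noindent{\bf Step 4} - {\it Collapsing the constant components}.
Let $G\subset X$ be the union of the nodes and of the irreducible components on which $F_\infty$ is constant. Collapse each connected component of $G$ to a point. Call the quotient $\Sigma_\infty$, and let $P$ be the image of $G$. Any smooth conformal metric on the normalization makes $\Sigma_\infty$ a stratified surface. The map $F_\infty$ descends to a continuous map on $\Sigma_\infty$, with the same area, and it is a branched conformal HSL immersion on every component. In particular \eqref{area} holds. Set
\[
V_n=X\setminus\big(G\cup Z(r_n)\big),\qquad U_n=\psi_n(V_n),\qquad\varphi_n=\psi_n^{-1}|_{U_n}.
\]
The complement of $V_n$ in $\Sigma_\infty$ consists of $m(p)$ disks of coordinate radius $r_n$ at each $p\in P$. This gives condition (1) of Definition \ref{bubble}, and (3) was proved in Step 3. For (2), observe that
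\[
\Sigma\setminus U_n=Z_n(r_n)\cup\psi_n\big(G\cap X(r_n)\big)
\]
is a compact surface with smooth boundary. It has one connected component for each $p\in P$. By \eqref{neck}, \eqref{uniform} and the continuity of $F_\infty$, the image of this component under $F_n$ shrinks to $F_\infty(p)$. Thus $F_n\to F_\infty$ in the sense of bubble tree.

\medskip
\noindent{\bf Step 5} - {\it The limit varifold}.
Let $\widehat\Sigma$ be the disjoint union of the components of $\Sigma_\infty$. Let $\mu_\infty$ and $\vec H$ be the area measure and the mean curvature vector of $F_\infty$ on $\widehat\Sigma$. Pushing $\widehat\Sigma$ forward by $F_\infty$ gives an integral varifold $V$ with weight $\mu_L$. The map $F_\infty$ is smooth and weakly conformal on the closed surface $\widehat\Sigma$, branch points included, and its tension field is $\lambda\vec H$. So for every smooth vector field $Y$ on $M$, integration by parts shows that the first variation is
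\[
\delta V(Y)=\int_{\widehat\Sigma}\big\langle dF_\infty,\overline\nabla(Y\circ F_\infty)\big\rangle
=-\int_{\widehat\Sigma}\bar g(\vec H,Y\circ F_\infty)\,d\mu_\infty .
\]
By \eqref{JH}, $|\delta V(Y)|\le\Lambda^{1/2}\|Y\|_{L^2(\mu_L)}$. The Riesz representation theorem therefore provides a generalized mean curvature $\vec H_\infty\in L^2(\mu_L)$. Taking $Y=J\overline\nabla f$ and using \eqref{JH} once more,
\[
\int\bar g(\vec H_\infty,J\overline\nabla f)\,d\mu_L
=-\int_{\widehat\Sigma}\bar g(J\vec H,\overline\nabla f)\,d\mu_\infty
=-\int_{\widehat\Sigma}d(f\circ F_\infty)\wedge*\alpha_\infty .
\]
The last integral vanishes by Stokes' theorem, since $\alpha_\infty$ is smooth and $d{*\alpha_\infty}=0$. This proves \eqref{weak}, and with it the theorem.
\end{proof}

\section{Singular Points with One Branch}\label{onebranch}

We first show that the case $m(p)=1$ must be allowed in Definition \ref{stratified}.

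\begin{exm}\label{example}
Take distinct points $q,q'$ on the HSL torus $T=\mathbb S^1\times\mathbb S^1\subset\C^2$. Let $F_n:\Sigma\to T$ be a holomorphic double cover, branched over $q'$ and over three points that tend to $q$. Then $\Sigma$ has genus three, and the area and Willmore energy of $F_n$ are twice those of $T$.

Let $F_\infty:\Sigma_\infty\to T$ be any limit as in Theorem \ref{main}. Each component is a branched cover of $T$. Choose a closed disk $D\subset T$ about $q$, so small that $D\setminus\{q\}$ contains neither $q'$, nor a branch value of $F_\infty$, nor a point of $F_\infty(P)$. For large $n$, the set $F_n^{-1}(D)$ is a torus with one hole. By smooth convergence, distinct circles of $F_\infty^{-1}(\partial D)$ give distinct circles of $F_n^{-1}(\partial D)$. Hence the components of $\Sigma_\infty$ contain, in total, exactly one point $p$ over $q$. If $p\notin P$, smooth convergence would make $F_n^{-1}(D)$ a disk. So $p\in P$ and $m(p)=1$.
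\end{exm}

The loss of genus seen here is the only obstruction. In Step 4, the component of $\Sigma\setminus U_n$ belonging to $p$ has $m(p)$ boundary circles. If $m(p)=1$, it either has positive genus or is a disk.

\begin{prop}\label{disk}
Suppose that the component of $\Sigma\setminus U_n$ belonging to $p$ is a disk for all $n$. Then, after changing $U_n$, $V_n$ and $\varphi_n$ near $p$, one can delete $p$ from $P$.
\end{prop}

\begin{proof}
Let $z$ be the nodal coordinate on the unique branch of $\Sigma_\infty$ at $p$. In $X_n$, the circle $|z|=1$ bounds a closed disk $D_n$ that contains the annulus $\{\tau_n<|z|\le1\}$. Map $D_n$ conformally onto $\overline\D$ by $\chi_n$, sending $z=1$ to $1$ and some point outside this annulus to $0$. By reflection, $\chi_n$ is an injective holomorphic function on $\{\tau_n<|z|<1/\tau_n\}$ that omits $0$ and fixes $1$. These functions form a normal family. Every limit is an automorphism of $\C\setminus\{0\}$ that fixes $1$ and preserves $\D\setminus\{0\}$. So $\chi_n$ converges to the identity.

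Transplant $(F_n,\alpha_n)$ to $\D$ by $\chi_n$. These pairs converge smoothly to $(F_\infty,\alpha_\infty)$ away from $0$. For small $s$ and large $n$, the set $\chi_n^{-1}(\D(s))$ lies in $Z_n(2s)\cup\psi_{n,2s}(G\cap X(2s))$. By Step 3, no area concentrates at $0$.

Suppose that $m_n=\max_{|z|\le1/2}|w_n|\to\infty$ along a subsequence. The maximum is attained at points $z_n\to0$. Rescale by $z\mapsto z_n+z/m_n$. By Lemma \ref{bootstrap}, the rescaled pairs subconverge to an HSL pair on $\C$ with finite energy, zero area and $|w(0)|=1$. Then $v=0$, so by \eqref{CR} $w$ is an entire function in $L^2(\C)$. This forces $w=0$, a contradiction. Thus $m_n$ is bounded, and by Lemma \ref{bootstrap} the convergence is smooth across $0$.

Finally, $\chi_n\circ\psi_n$ tends smoothly to the identity on $\{1/4\le|z|\le3/4\}$. Using a fixed cutoff function, we obtain embeddings $\xi_n:\overline{\D(3/4)}\to\D$ that tend smoothly to the identity and equal $\chi_n\circ\psi_n$ for $|z|\ge1/2$. Replace $\varphi_n^{-1}$ by $\chi_n^{-1}\circ\xi_n$ on $\D(3/4)$.
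\end{proof}

\end{document}
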